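\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kan}{\mathtt{KanSp}}
\newcommand{\Set}{\mathtt{Set}}
\newcommand{\Dst}{\Delta_{\mathrm{st}}}
\newcommand{\germ}[1]{\langle #1\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\colim}{colim}

\title{On smash products of Kan spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the category of Kan's combinatorial spectra has no closed monoidal structure, so it cannot be made into a monoidal model category.
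No model structure on it with the stable equivalences is enriched over any monoidal model category; in particular, Brown's model structure is not simplicial.
Every left Quillen functor from Brown's model structure to sequential or symmetric spectra of simplicial sets is homotopically trivial.
Finally, we construct a closed, associative and commutative product without unit, which splits into summands that each model the smash product.
\end{abstract}

\keywords{Kan spectrum, combinatorial spectrum, smash product, monoidal model category, simplicial model category.}
\subjclass[2020]{55P42, 55U10, 18N40, 18M05}

\maketitle

\section{Introduction}

This paper concerns one of the oldest point-set models for stable homotopy theory.
A Kan spectrum \cite{kan} resembles a pointed simplicial set, except that it has cells in every integer degree, and each cell has infinitely many faces, almost all of which are the base point.
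Brown gave the category $\Kan$ of these objects a model structure and used it to define generalized sheaf cohomology \cite{brown}.
Bousfield and Friedlander connected it to sequential spectra by a chain of Quillen equivalences \cite{bf}.
More recently, Kan spectra have been used in work on $\Gamma$-spaces \cite{stephan}, sheaves of spectra \cite{ckp}, higher categories \cite{horiuchi}, and power operations \cite{cm}.

Their multiplicative theory is less developed.
Kan and Whitehead introduced a reduced join, which behaves like a smash product up to homotopy \cite{kw}, and Chen's thesis develops a smash product adequate for $E_\infty$ rings and their modules \cite{chen}.
Other categories of spectra, such as $S$-modules \cite{ekmm} and symmetric spectra \cite{hss}, are closed symmetric monoidal, and it has been asked whether Kan spectra can likewise be made into a monoidal model category \cite{nlab}.
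Horiuchi remarks that the reduced join may fail to give a monoidal structure \cite{horiuchi}.
To our knowledge, no earlier result excludes some other product.\footnote{Lewis's theorem \cite{lewis} does not do so. One of his five incompatible axioms asks that the zeroth space of the sphere spectrum be weakly equivalent to $QS^0$, while for Kan spectra this space is $S^0$.}
We answer the question in the negative.
Throughout, a functor is called cocontinuous if it preserves small colimits.

\begin{theorem}\label{no unit}
Let $\otimes\colon \Kan\times\Kan\to\Kan$ be cocontinuous in each variable.
Then there is no Kan spectrum $U$ with natural isomorphisms $U\otimes X\cong X\cong X\otimes U$.
In particular, $\Kan$ has no biclosed monoidal structure, symmetric or not, and no model structure on $\Kan$ is monoidal.
\end{theorem}

One might still hope to smash a Kan spectrum with a simplicial set.
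Chen, Kriz and Pultr name the difficulty of doing this as one reason that Kan's model has been little used.
They construct function spectra $F(T,X)$ for pointed simplicial sets $T$, and observe that their functor $F(T,-)$ lacks a left adjoint \cite[\S\S1--2]{ckp}.
We show that no other construction yields a simplicial model category, even if one changes the cofibrations, and that changing the base of enrichment does not help.

\begin{theorem}\label{no enrichment}
Give $\Kan$ any model structure whose weak equivalences are the stable equivalences.
Let $\mathcal V$ be a model category, let $\otimes\colon\mathcal V\times\Kan\to\Kan$ be a left Quillen bifunctor, and let $Q\in\mathcal V$ be cofibrant.
Then no natural transformation $Q\otimes X\to X$ is a weak equivalence for all cofibrant $X$.

In particular, $\Kan$ is not a $\mathcal V$-model category for any monoidal model category $\mathcal V$; it is not simplicial, topological, or spectral.
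\end{theorem}

The case $\mathcal V=\Kan$ also excludes a weak unit of the kind possessed by the $\mathbb L$-spectra of \cite[I.8]{ekmm}.

Failing an internal product, one could try to compare directly with a category that has one.
Lenhardt's stable frames \cite{lenhardt} provide a left Quillen equivalence from sequential spectra to $\Kan$.
There is none in the other direction.

\begin{theorem}\label{no comparison}
Let $\mathcal M$ be the category of sequential spectra or of symmetric spectra of simplicial sets, with any model structure whose weak equivalences are the stable equivalences.
Every left Quillen functor from Brown's model structure on $\Kan$ to $\mathcal M$ takes all objects to stably contractible objects.
\end{theorem}

In the last section we show what survives when the unit is given up.

\begin{theorem}\label{shuffle theorem}
There is a closed, non-unital, symmetric monoidal structure $\circledast$ on $\Kan$, with a natural splitting
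\[
X\circledast Y=\bigvee_{t\in T}X\wedge_tY
\]
indexed by a set $T$ of cardinality $2^{\aleph_0}$.
Each $\wedge_t$ is a left Quillen bifunctor for Brown's model structure, and its derived functor is the smash product of spectra.
\end{theorem}

Thus the unit cannot be dropped from Theorem \ref{no unit} in favor of associativity and commutativity, and Theorem \ref{no enrichment} applies to actual models of the smash product.
We have not compared these products with the one in \cite{chen}, and we claim no novelty for the mere existence of a point-set model of the smash product.

\begin{remark}
Each of Sections \ref{sec:unit}--\ref{sec:shuffle} depends only on Section \ref{sec:cells}, so they may be read in any order.
A reader who wants only Theorem \ref{no unit} may also skip Section \ref{sec:brown}.
\end{remark}

Our conventions for model categories are those of \cite{hovey}.

\section{Cells of Kan spectra}\label{sec:cells}

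We use the description of Kan spectra from \cite[\S2]{ckp}.
Let $\N=\{0,1,2,\dots\}$.
The category $\Dst$ has the integers as objects.
A morphism $\alpha\colon m\to q$, called an \textbf{operator}, is an order-preserving map $\alpha\colon\N\to\N$ with $\alpha(i)=i+q-m$ for all large $i$.
We write $\delta^i\colon q-1\to q$ for the injection omitting $i$, and $\sigma^i\colon q+1\to q$ for the surjection repeating $i$.
If $X$ is a presheaf on $\Dst$, we put $d_i=(\delta^i)^*$ and $s_i=(\sigma^i)^*$, and call the elements of $X_q$ its \textbf{$q$-cells}.

\begin{definition}
A \textbf{Kan spectrum} is a functor $X\colon\Dst^{\mathrm{op}}\to\Set_*$ such that each cell $x$ satisfies $d_ix=*$ for all but finitely many $i$.
Morphisms are natural transformations.
\end{definition}

Colimits and finite limits in $\Kan$ are computed degreewise.
Hence monomorphisms and epimorphisms are the degreewise injections and surjections, and cocontinuous functors from $\Kan$ to $\Kan$ or $\Set_*$ preserve surjections.

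\begin{definition}
For $q\in\Z$ and a finite set $I\subset\N$, let $E^q_I$ be the quotient of $\Dst(-,q)_+$ by the images of the $\delta^i$ with $i\notin I$.
Its cells other than $*$ are the operators with target $q$ whose image contains $\N\setminus I$.
We write $\iota$ or $\iota_I$ for the identity operator, regarded as a $q$-cell, and put
\[
S^q=E^q_\varnothing,\qquad D^q_i=E^q_{\{i\}}.
\]
\end{definition}

Since $\alpha\delta^j$ omits $\alpha(j)$ for large $j$, each $E^q_I$ is a Kan spectrum.
Maps $E^q_I\to X$ correspond to cells $x\in X_q$ with $d_ix=*$ for all $i\notin I$.
For $I\subset J$ there is a map $E^q_J\to E^q_I$ which collapses the subspectrum of operators omitting some element of $J\setminus I$, and
\begin{equation}\label{ind rep}
X_q=\colim_I\Kan(E^q_I,X).
\end{equation}
So every Kan spectrum receives a surjection from a wedge of objects $E^q_I$.
Applying this again to the kernel pair, we see that it is a coequalizer of two maps between such wedges.
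As the $E^q_I$ are presentable objects, $\Kan$ is locally presentable.

The following observation about pointed sets underlies all three negative results.

\begin{lemma}\label{collapse}
Let $G\colon\Kan\to\Set_*$ be cocontinuous, and let $A,B\subset X$ be subspectra.
\begin{enumerate}
\item Under $G(X)\to G(X/A)$, the preimage of $*$ is the image of $G(A)$, and every other element has exactly one preimage.
\item If an element of $G(X)$ maps to $*$ in $G(X/(A\cup B))$, then it maps to $*$ in $G(X/A)$ or in $G(X/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pointed set $G(X/A)$ is the cokernel of $G(A)\to G(X)$, which gives (1).
Part (2) follows from (1), because $G(A)\vee G(B)\to G(A\cup B)$ is surjective.
\end{proof}

We also need the fact that every operator is absorbed by a high power of $d_0$, and by a high power of its section $s_0$.

\begin{lemma}\label{absorb}
If $\alpha\colon m\to q$ is an operator, then for all $k\ll0$ we have
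\[
d_0^{\,m-k}\alpha^*=d_0^{\,q-k}\qquad\text{and}\qquad \alpha^*s_0^{\,q-k}=s_0^{\,m-k}.
\]
\end{lemma}

\begin{proof}
Suppose that $\alpha(i)=i+q-m$ for $i\geq M$, and let $k\leq m-M$.
The two assertions follow from the equations
\[
\alpha(i+m-k)=i+q-k\qquad\text{and}\qquad\max(0,\alpha(i)-q+k)=\max(0,i-m+k)
\]
for $i\in\N$.
The first is clear, as is the second when $i\geq M$.
When $i<M$ we have $\alpha(i)\leq\alpha(M)\leq q-k$, so both sides of the second are zero.
\end{proof}

\subsection{Brown's model structure and homology}\label{sec:brown}

For $k\geq0$, let $X^{(k)}$ be the pointed simplicial set with
\[
X^{(k)}_n=\{x\in X_{n-k}\mid d_0\cdots d_nx=*\text{ and }d_ix=*\text{ for }i>n\}.
\]
These form the prespectrum associated to $X$ \cite{kan}, whose structure maps are given by the inclusions $X^{(k)}_n\subset X^{(k+1)}_{n+1}$.
A map is a \textbf{stable equivalence} if it induces isomorphisms on the groups $\colim_k\pi_{q+k}X^{(k)}$.
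We call $X$ \textbf{contractible} if these groups vanish.

\begin{theorem}[{\cite[Theorem 5]{brown}, \cite[2.5]{bf}}]\label{brown theorem}
There is a model structure on $\Kan$ whose weak equivalences are the stable equivalences, whose cofibrations are the monomorphisms, and whose fibrations are the maps $f$ such that every $f^{(k)}$ is a Kan fibration.
Passage to the associated prespectrum is part of a chain of Quillen equivalences with the stable model category of sequential spectra.
\end{theorem}

Under this equivalence $S^q$ is the $q$-dimensional sphere spectrum.
By stability, a monomorphism is a stable equivalence just when its cokernel is contractible.

Let $N_q(X)$ be the free abelian group on $X_q$, modulo the base point and the degenerate cells, with differential $\sum_i(-1)^id_i$.
The complex $N(X)$ is the colimit over $k$ of the reduced normalized chain complexes of the $X^{(k)}$, shifted down by $k$.
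So its homology $H_*(X)$ is the integral homology of the associated spectrum.
If $X_q=*$ for $q\ll0$, we say that $X$ is \textbf{bounded below}.
The associated spectrum is then bounded below, and the Hurewicz theorem shows that a homology isomorphism between two such Kan spectra is a stable equivalence.

For example, $\delta^i$ induces a monomorphism $S^{q-1}\to D^q_i$ with cokernel $S^q$.
The complex $N(D^q_i)$ has basis $\iota$ and $d_i\iota$, so $D^q_i$ is contractible.

\section{An obstruction to units}\label{sec:unit}

Here we prove Theorem \ref{no unit}.
If $U$ were a unit, then a distant face of a cell of $U\otimes U$ would have to come from the left factor and from the right factor at the same time.
Lemma \ref{collapse} forbids this.

\begin{proof}[Proof of Theorem \ref{no unit}]
Suppose that $U$ exists.
Since ${*}\otimes S^0=*$, we have $U\neq*$, so $U\otimes U\cong U$ has a cell $w\neq*$, say of degree $m$.
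Now $U$ is a quotient of a wedge of objects $E^q_I$, and $\otimes$ preserves wedges and surjections in each variable.
Hence there are maps $x\colon E^p_I\to U$ and $y\colon E^q_I\to U$ and a cell
\[
u\in(E^p_I\otimes E^q_I)_m\qquad\text{with}\qquad(x\otimes y)(u)=w.
\]
We have enlarged the two finite sets so that they agree.

For finite $J\supset I$, write $c$ for both collapse maps $E^p_J\to E^p_I$ and $E^q_J\to E^q_I$, and define
\begin{align*}
\pi_1^J&\colon E^p_J\otimes E^q_J\xrightarrow{1\otimes yc}E^p_J\otimes U\cong E^p_J,\\
\pi_2^J&\colon E^p_J\otimes E^q_J\xrightarrow{xc\otimes1}U\otimes E^q_J\cong E^q_J.
\end{align*}
By naturality, $x\pi^I_1(u)$ and $y\pi_2^I(u)$ are the images of $w$ under the two isomorphisms $U\otimes U\cong U$.
Thus neither $\pi^I_1(u)$ nor $\pi^I_2(u)$ is the base point, so they are operators $\alpha\colon m\to p$ and $\beta\colon m\to q$.

Choose $j$ with $d_ju=*$.
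Then choose a finite set $J\supset I$ containing every integer omitted by $\alpha\delta^j$ or by $\beta\delta^j$, and lift $u$ along the surjection $c\otimes c$ to a cell $\tilde u$ of $E^p_J\otimes E^q_J$.
Naturality gives $c\pi^J_1(\tilde u)=\alpha$, so $\pi^J_1(\tilde u)=\alpha$.
Likewise $\pi_2^J(\tilde u)=\beta$.
The cell $z=d_j\tilde u$ therefore satisfies
\begin{equation}\label{three}
\pi_1^J(z)=\alpha\delta^j\neq*,\qquad\pi_2^J(z)=\beta\delta^j\neq*,\qquad(c\otimes c)(z)=*.
\end{equation}

Let $B\subset E^q_J$ be the subspectrum collapsed by $c$, and factor $c\otimes c$ as
\[
E^p_J\otimes E^q_J\xrightarrow{c\otimes1}E^p_I\otimes E^q_J\xrightarrow{1\otimes c}E^p_I\otimes E^q_I.
\]
Since $\pi^J_2$ factors through $c\otimes1$, we have $(c\otimes1)(z)\neq*$.
This cell is sent to $*$ by $1\otimes c$, so by Lemma \ref{collapse}(1) it comes from $E^p_I\otimes B$.
As $E^p_J\otimes B\to E^p_I\otimes B$ is surjective, there is a cell $z'$ in the image of $E^p_J\otimes B$ with $(c\otimes1)(z')=(c\otimes1)(z)$.
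The uniqueness in Lemma \ref{collapse}(1) gives $z=z'$.
But $yc$ is constant on $B$, so $\pi^J_1(z')=*$.
This contradicts \eqref{three}.

The final statement follows because a biclosed monoidal product is cocontinuous in each variable.
\end{proof}

\section{An obstruction to enrichments}\label{sec:enrichment}

This section is devoted to Theorem \ref{no enrichment}.
An enrichment would provide a cocontinuous cylinder functor.
The main step is Proposition \ref{dichotomy}, which says that the two ends of such a cylinder can either be separated by a natural map, or else meet in some degree.
We begin by describing cocontinuous functors in terms of natural maps on cells.

\begin{definition}
Let $G\colon\Kan\to\Set_*$ be cocontinuous.
An \textbf{operation} is a map of pointed sets $u\colon X_q\to G(X)$ which is natural in $X$.
We write $\Op^q(G)$ for the pointed set of these.
An operator $\alpha\colon m\to q$ induces $\Op^m(G)\to\Op^q(G)$ by $u\mapsto u\alpha^*$.
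\end{definition}

\begin{lemma}\label{coend}
Let $G\colon\Kan\to\Set_*$ be cocontinuous.
\begin{enumerate}
\item Evaluation $(u,x)\mapsto u(x)$ identifies $G(X)$ with the quotient of $\bigvee_q\Op^q(G)\wedge X_q$ by the relations $(u\alpha^*,x)\sim(u,\alpha^*x)$.
\item Every non-constant operation $X_q\to X_m$ is of the form $\alpha^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ind rep} and the Yoneda lemma, $\Op^q(G)=\lim_JG(E^q_J)$.
Lemma \ref{collapse}(1) then gives:
\begin{equation}\label{unique}\tag{$\ast$}
\text{each element $g\neq*$ of $G(E^q_I)$ is $u(\iota_I)$ for a unique $u\in\Op^q(G)$.}
\end{equation}
Taking $G(X)=X_m$ proves (2).

For (1), write $\widehat G(X)$ for the quotient in question.
This coend is defined for all pointed presheaves $X$, preserves their colimits, and sends $\Dst(-,q)_+$ to $\Op^q(G)$.
Since every Kan spectrum is a coequalizer of wedges of objects $E^q_I$, it suffices to show that $\widehat G(E^q_I)\to G(E^q_I)$ is bijective.
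The source is obtained from $\Op^q(G)$ by collapsing the operations $u'd_i$ with $i\notin I$, and the map is $u\mapsto u(\iota_I)$.
In view of \eqref{unique}, we need only show that an operation $u\neq*$ with $u(\iota_I)=*$ has the form $u'd_i$ with $i\notin I$.

Choose $J\supset I$ with $u(\iota_J)\neq*$.
The subspectrum collapsed by $E^q_J\to E^q_I$ is generated by the cells $d_i\iota_J$ with $i\in J\setminus I$.
By Lemma \ref{collapse}(1), there is such an $i$ for which $u(\iota_J)$ is the image of some $g\in G(E^{q-1}_{J'})$, under a map $E^{q-1}_{J'}\to E^q_J$ classifying $d_i\iota_J$.
Write $g=u'(\iota_{J'})$ using \eqref{unique}.
Then $u'(d_i\iota_J)=u(\iota_J)\neq*$ by naturality, and $u=u'd_i$ by the uniqueness in \eqref{unique}.
\end{proof}

Now let $H\colon\Kan\to\Kan$ be cocontinuous, and let $u\colon X_q\to H(X)_m$ be an operation.
For $k\leq\min(m,q)$, define
\[
u\germ{k}=d_0^{\,m-k}\circ u\circ s_0^{\,q-k}\colon X_k\to H(X)_k.
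\]
Lemma \ref{absorb} and the identity $d_0s_0=\Id$ show that, for operators $\alpha$ and $\beta$ with suitable source and target,
\begin{equation}\label{germs}
(\alpha^*u\beta^*)\germ{k}=u\germ{k}\qquad\text{and}\qquad(\alpha^*)\germ{k}=\Id\qquad\text{for all }k\ll0.
\end{equation}

\begin{proposition}\label{dichotomy}
Let $F,H\colon\Kan\to\Kan$ be cocontinuous, and let $i_0,i_1\colon F\to H$ and $\rho\colon H\to\Id$ be natural transformations with $\rho i_0=\rho i_1=\varepsilon$.
Then at least one of the following holds.
\begin{enumerate}
\item There is a natural transformation $r\colon H\to\Id$ with $ri_0=\varepsilon$ and $ri_1=*$.
\item For some $k\in\Z$ there are operations $w_0,w_1\colon X_k\to F(X)_k$ with $\varepsilon w_0=\Id$ and $i_0w_0=i_1w_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an operation $u\colon X_q\to H(X)_m$ \emph{initial} if there is an operation $v\colon X_{q'}\to F(X)_{m'}$, for some $q'$ and $m'$, such that $u\germ{k}=i_0\circ v\germ{k}$ for all $k\ll0$.
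By \eqref{germs}, $\alpha^*u\beta^*$ is initial if and only if $u$ is.
Lemma \ref{coend}(1) therefore shows that the formula
\[
r(u(x))=\begin{cases}\rho(u(x))&\text{if $u$ is initial,}\\ *&\text{otherwise}\end{cases}
\]
defines a pointed map $H(X)_m\to X_m$.
It is natural in $X$, and it commutes with operators because $\alpha^*u$ is initial exactly when $u$ is.

Every cell of $F(X)$ has the form $v(x)$, and $i_0v$ is initial, so $ri_0=\varepsilon$.
If $ri_1=*$, then (1) holds.
Otherwise there is an operation $v_1$ such that $i_1v_1$ is initial and $\varepsilon v_1$ is not constant.
By Lemma \ref{coend}(2), $\varepsilon v_1=\alpha^*$ for some operator $\alpha$.
Hence there is an operation $v_0$ such that, for $k\ll0$,
\[
i_0\circ v_0\germ{k}=i_1\circ v_1\germ{k}\qquad\text{and}\qquad\varepsilon\circ v_1\germ{k}=(\alpha^*)\germ{k}=\Id.
\]
Applying $\rho$ to the first equation gives $\varepsilon\circ v_0\germ{k}=\Id$.
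So (2) holds with $w_0=v_0\germ{k}$ and $w_1=v_1\germ{k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no enrichment}]
Put $F=Q\otimes-$, and suppose that $\varepsilon\colon F\to\Id$ is a weak equivalence on cofibrant objects.
Factor the fold map of $Q$ as a cofibration $Q\amalg Q\to Q'$ followed by a weak equivalence $Q'\to Q$, and put $H=Q'\otimes-$.
We obtain $i_0,i_1\colon F\to H$ and $\rho\colon H\to F\xrightarrow{\varepsilon}\Id$ as in Proposition \ref{dichotomy}.
Let $k$ be as in case (2) of that proposition if that case holds, and let $k=0$ otherwise.
Let $X$ be a cofibrant replacement of $S^k$ in the given model structure.

The functor $-\otimes X$ is left Quillen.
Thus $FX$ is cofibrant, $(i_0,i_1)\colon FX\vee FX\to HX$ is a cofibration, and $i_1\colon FX\to HX$ is a trivial cofibration.
Form the pushouts
\[
\begin{tikzcd}
FX\vee FX \rar{(\Id,*)} \dar[swap]{(i_0,i_1)} & FX \rar{\varepsilon} \dar & X \dar{j}\\
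HX \rar & C \rar & P.
\end{tikzcd}
\]
The object $C$ is the cokernel of $i_1$, so it is contractible.
The map $C\to P$ is a pushout, along a cofibration, of a weak equivalence between cofibrant objects.
It is therefore a weak equivalence \cite[13.1.2]{hirschhorn}, and $P$ is contractible.

In case (1), the maps $r\colon HX\to X$ and $\Id_X$ induce a retraction of $j$.
Then $X\simeq S^k$ is contractible, which is false.

In case (2), each $x\in X_k$ equals $\varepsilon w_0(x)$.
So $j(x)$ is the image in $P$ of $i_0w_0(x)=i_1w_1(x)$, which is $*$.
Thus the image $jX\subset P$ has $H_k(jX)=0$.
As $P$ is contractible, the long exact sequence of the pair gives
\[
H_{k+1}(P/jX)=0.
\]
On the other hand, $j$ is a cofibration between cofibrant objects, so its cokernel $P/jX$ is its homotopy cofiber.
The homotopy cofiber is the left derived functor of the cokernel, so it depends only on the weak equivalences, and we may compute it in Brown's model structure.
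Hence $P/jX\simeq\Sigma X\simeq S^{k+1}$ and $H_{k+1}(P/jX)\cong\Z$, a contradiction.

Finally, if $\Kan$ were a $\mathcal V$-model category, then a cofibrant replacement $Q$ of the unit of $\mathcal V$ would give such an $\varepsilon$, by the unit axiom in \cite[4.2.18]{hovey}.
\end{proof}

\begin{remark}
Two features of $\Kan$ were essential.
Lemma \ref{absorb} needs arbitrarily negative degrees, which pointed simplicial sets do not have.
Lemma \ref{collapse} is false for abelian groups; indeed, abelian group objects in $\Kan$ are equivalent to unbounded chain complexes \cite{kan}, which do form a monoidal model category.
\end{remark}

\section{Quillen functors out of Kan spectra}\label{sec:comparison}

Let $\mathcal M$ be as in Theorem \ref{no comparison}.
An object of $\mathcal M$ consists of pointed sets $Y_{n,k}$, the $k$-simplices in level $n$, together with pointed maps between them which satisfy certain equations.
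These maps are the faces and degeneracies, the permutations in the symmetric case, and one structure map for each simplex of $S^1$.
Thus $\mathcal M$ is a many-sorted variety whose operations, apart from the base points, are unary.
Its colimits are computed in pointed sets, and every object is a filtered colimit of finitely presented objects.

\begin{proposition}\label{lifting}
Let $G\colon\Kan\to\mathcal M$ be cocontinuous, and let $f\colon A\to G(S^q)$ be a map with $A$ finitely presented.
Then $f$ lifts along $G(D^q_i)\to G(S^q)$ for all but finitely many $i$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{collapse} to the functors $G(-)_{n,k}$.
Fix a finite presentation of $A$.
For a generator $g$ and a finite set $I$, let $g_I\in G(E^q_I)$ be the unique lift of $f(g)$ if $f(g)\neq*$, and let $g_I=*$ otherwise.
These lifts are compatible as $I$ varies.

Each relation has the form $\varphi(g)=\psi(g')$, where $g$ and $g'$ are generators and $\varphi$ and $\psi$ are composites of unary operations, or are constant at $*$.
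We show that it holds for $g_{\{i\}}$ and $g'_{\{i\}}$ for all but at most two values of $i$; this proves the proposition.

If the common value of the two sides in $G(S^q)$ is not $*$, then the relation holds for every $i$, by uniqueness of lifts.
Suppose that the common value is $*$.
For $i\neq j$, the subspectrum of $E^q_{\{i,j\}}$ collapsed in $S^q$ is the union of those collapsed in $D^q_i$ and in $D^q_j$.
Lemma \ref{collapse}(2), applied to $\varphi(g_{\{i,j\}})$, shows that $\varphi(g_{\{i\}})=*$ or $\varphi(g_{\{j\}})=*$.
Thus $\varphi(g_{\{i\}})\neq*$ for at most one $i$, and the same is true of $\psi(g'_{\{i\}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no comparison}]
Write $\pi_*$ for the groups of maps from spheres in the homotopy category of $\mathcal M$.
This functor preserves filtered colimits.
For sequential spectra, this follows from the usual formula for $\pi_*$.
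For symmetric spectra, apply the small object argument to the generating stable trivial cofibrations of \cite[\S3.4]{hss}.
Their domains are finitely presented, so we obtain a replacement by $\Omega$-spectra which preserves filtered colimits, and the usual formula applies to it.

If $G$ is left Quillen, then $G(D^q_i)$ is stably contractible, because $*\to D^q_i$ is a trivial cofibration.
By Proposition \ref{lifting}, every map from a finitely presented object to $G(S^q)$ is zero on $\pi_*$.
Hence $\pi_*G(S^q)=0$.
The derived functor of $G$ is exact and preserves coproducts, and the spheres generate the stable homotopy category, so this derived functor is zero.
Since every Kan spectrum is cofibrant, the result follows.
\end{proof}

\section{A shuffle product on Kan spectra}\label{sec:shuffle}

We finish by proving Theorem \ref{shuffle theorem}.
The product interleaves the faces of two cells in all possible ways.
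It is an infinite version of the shuffle tensor product of collections \cite{dk}, and the use of partitions of $\N$ goes back to the handicrafted smash products of \cite[III.4]{adams}.

\begin{definition}
An \textbf{$r$-shuffle} is a function $s\colon\N\to\{1,\dots,r\}$ all of whose fibers are infinite.
We call $s(i)$ the \textbf{color} of $i$, and write $e^s_c\colon\N\to\N$ for the increasing enumeration of $s^{-1}(c)$.
\end{definition}

If $\alpha\colon m\to n$ is an operator, then $s\alpha$ is again an $r$-shuffle.
There are unique order-preserving maps $\alpha_c\colon\N\to\N$, depending on $s$, with
\[
\alpha\circ e^{s\alpha}_c=e^s_c\circ\alpha_c.
\]
For large $M$, the map $\alpha$ takes $[M,\infty)$ bijectively to $[\alpha(M),\infty)$.
So $\alpha_c$ is eventually translation by
\[
\bigl|s^{-1}(c)\cap[0,\alpha(M))\bigr|-\bigl|(s\alpha)^{-1}(c)\cap[0,M)\bigr|,
\]
and these $r$ numbers add up to $n-m$.
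Given integers $p_c$ with sum $n$, we may thus regard the $\alpha_c$ as operators $p'_c\to p_c$, where the $p'_c$ have sum $m$.

\begin{definition}
The \textbf{shuffle product} of Kan spectra $X^1,\dots,X^r$ is given by
\[
(X^1\circledast\dots\circledast X^r)_n=\bigvee_{s}\ \bigvee_{p_1+\dots+p_r=n}X^1_{p_1}\wedge\dots\wedge X^r_{p_r},
\]
where $s$ ranges over the $r$-shuffles, and
\[
\alpha^*(s;x_1,\dots,x_r)=(s\alpha;\alpha_1^*x_1,\dots,\alpha_r^*x_r).
\]
\end{definition}

Uniqueness of the $\alpha_c$ makes this a presheaf.
If $j=e^s_c(i)$, then $d_j$ applies $d_i$ to $x_c$ and leaves the other cells alone.
Hence the shuffle product is a Kan spectrum.

\begin{proposition}\label{semigroupal}
The binary shuffle product is a closed, non-unital, symmetric monoidal structure on $\Kan$.
\end{proposition}

\begin{proof}
Given an $r$-shuffle $s$, a color $c$, and an $r'$-shuffle $s'$, we can recolor each $e^s_c(i)$ according to $s'(i)$.
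This is a bijection from such pairs $(s,s')$ to $(r+r'-1)$-shuffles, and it is compatible with operators and with iteration.
It identifies every bracketing of an iterated binary product with the unbracketed shuffle product.
Permuting the colors gives the symmetries.
Under these identifications each associativity isomorphism is an identity, so the coherence diagrams commute.
The defining formula is cocontinuous in each variable, and $\Kan$ is locally presentable, so the product is closed.
\end{proof}

From now on $r=2$.
Let $\Sh$ be the presheaf of sets on $\Dst$ whose $n$-cells are the triples $(s,p_1,p_2)$ with $p_1+p_2=n$, where $\alpha^*(s,p_1,p_2)=(s\alpha,p_1',p_2')$.
Let $T$ be its set of connected components.
By Lemma \ref{absorb}, two triples $a$ and $b$ lie in the same component if and only if
\begin{equation}\label{same component}
d_0^Ma=d_0^{M'}b\qquad\text{for some }M,M'\geq0.
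\end{equation}
Each component is therefore countable, and $|T|=2^{\aleph_0}$.

For $t\in T$, let $X\wedge_tY\subset X\circledast Y$ consist of the summands indexed by triples in $t$.
This gives the splitting in Theorem \ref{shuffle theorem}, and each $\wedge_t$ is cocontinuous in each variable.
A face or degeneracy at a position of color $c$ changes $p_c$ by one, so each $t$ contains a triple $(s,p,q)$ for every pair of integers $p,q$.

\begin{lemma}\label{spheres}
If $(s,p,q)\in t$, then $S^p\wedge_tS^q$ is bounded below, and the map $S^{p+q}\to S^p\wedge_tS^q$ classifying $(s;\iota,\iota)$ is a stable equivalence.
\end{lemma}

\begin{proof}
A cell of $S^p\circledast S^q$ other than $*$ has the form $(s';\alpha,\beta)$, where $\alpha\colon p'\to p$ and $\beta\colon q'\to q$ are surjective.
Encode it by the infinite word $w\colon\N\to\N$ defined by
\[
we^{s'}_1=e^s_1\alpha\qquad\text{and}\qquad we^{s'}_2=e^s_2\beta.
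\]
Then $s'=sw$, so $w$ determines the cell.
The word $w$ is surjective, and it is \emph{admissible}, meaning that the letters of each $s$-color occur in weakly increasing order.
An operator $\gamma$ sends $w$ to $w\gamma$ if this is surjective, and to $*$ otherwise.

We claim that the cells of $S^p\wedge_tS^q$ other than $*$ correspond to the admissible surjections which are eventually translations.
Let $\tau_M=(\delta^0)^M$, which is translation by $M$.
If $(s',p',q')\in t$, then $d_0^M(s',p',q')=d_0^{M'}(s,p,q)$ for some $M$ and $M'$, by \eqref{same component}.
The operators $\alpha\circ(\tau_M)_1$ and $(\tau_{M'})_1$ then have the same source and target, so they eventually agree.
The same holds in the second color, and hence $w\tau_M$ eventually agrees with $\tau_{M'}$.
Conversely, let $w$ be an admissible surjection with $w\tau_M=\tau_{M'}$.
Then $s'=sw$ is a shuffle, and the displayed equations define surjective operators $\alpha$ and $\beta$ with targets $p$ and $q$.
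They satisfy $\alpha\circ(\tau_M)_1=(\tau_{M'})_1$ and $\beta\circ(\tau_M)_2=(\tau_{M'})_2$, so $d_0^M(s',p',q')=d_0^{M'}(s,p,q)$.
This proves the claim.

Since $\alpha$ and $\beta$ are surjective, every cell other than $*$ has degree at least $p+q$.
It remains to show that the homology is $\Z$, generated by the identity word.

For a finite set $V\subset\N$, let $W(V)$ be the simplicial set whose $k$-simplices are the admissible words of length $k+1$ with letters in $V$.
Let $\Delta(V)\subset W(V)$ be the simplex consisting of the weakly increasing words.
If $V\neq\varnothing$, then prefixing the letter $\min V$ is an extra degeneracy, as for the surjection complexes of \cite{bergerfresse,ms}, so $W(V)$ is contractible.
Thus $\Delta(V)\to W(V)$ is a homology isomorphism for every $V$, including $V=\varnothing$.
Put $\partial W(V)=\bigcup_{V'\subsetneq V}W(V')$.
Both $W$ and $\Delta$ preserve intersections, so induction with the Mayer--Vietoris sequence shows that $\partial\Delta(V)\to\partial W(V)$ is a homology isomorphism.
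For $V=\{0,\dots,n-1\}$ with $n\geq1$, it follows that $H_*(W(V),\partial W(V))$ is $\Z$, generated by the word $0,1,\dots,n-1$.

Appending the letters $n,n+1,n+2,\dots$ identifies the normalized chain complex of this pair, up to a shift, with a subcomplex of $N(S^p\wedge_tS^q)$.
Indeed, deleting an appended letter destroys surjectivity, so it contributes nothing to the differential.
These subcomplexes increase with $n$, and by the claim they exhaust $N(S^p\wedge_tS^q)$.
Each has homology $\Z$, generated by the identity word, so the same is true of their union.
\end{proof}

To pass from spheres to arbitrary Kan spectra we use the following consequence of the Eilenberg--Zilber lemma; compare \cite[\S2]{ckp}.
The injectivity argument is the classical one \cite[II.3]{gz}, phrased with sections through a prescribed point as in \cite[\S4]{hry}.

\begin{lemma}\label{filtration}
Every Kan spectrum is the union of a continuous well-ordered chain of subspectra, starting at $*$, whose successive quotients are spheres $S^p$.
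\end{lemma}

\begin{proof}
By transfinite induction, it suffices to embed a sphere in any $X\neq*$.
Choose a cell $x\neq*$ and an integer $n\geq0$ with $d_ix=*$ for $i\geq n$, taking $n$ as small as possible among all such pairs.
If $n>0$, then $y=d_{n-1}x\neq*$, and $d_iy=d_{n-1}d_{i+1}x=*$ for $i\geq n-1$, contrary to minimality.
So $n=0$, and $x$ defines a map $S^p\to X$.

Let $\sigma,\tau\colon m\to p$ be surjective operators and let $i\in\N$.
There is a section $\delta\colon p\to m$ of $\sigma$ with $\delta\sigma(i)=i$.
Since $\delta^*\sigma^*x=x$, we have $\sigma^*x\neq*$.
If $\sigma^*x=\tau^*x$, then $(\tau\delta)^*x=x\neq*$.
Hence $\tau\delta$ is a surjective operator $p\to p$, so it is the identity, and $\tau(i)=\tau\delta\sigma(i)=\sigma(i)$.
As $i$ was arbitrary, $\sigma=\tau$, and $S^p\to X$ is injective.
\end{proof}

\begin{proposition}\label{quillen bifunctor}
Each $\wedge_t$ is a left Quillen bifunctor for Brown's model structure.
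\end{proposition}

\begin{proof}
Let $A\to X$ and $B\to Y$ be monomorphisms.
In each degree, their pushout-product is a wedge of pushout-products of injections of pointed sets.
It is therefore a monomorphism, and its cokernel is $(X/A)\wedge_t(Y/B)$.

Next we show that $Z\wedge_tD^q_j$ is contractible for every $Z$.
For $Z=S^p$, choose $(s,p,q)\in t$, put $l=e^s_2(j)$, and consider the cofiber sequence
\[
S^p\wedge_tS^{q-1}\to S^p\wedge_tD^q_j\to S^p\wedge_tS^q.
\]
The connecting homomorphism sends the class of $(s;\iota,\iota)$ to $(-1)^l$ times the class of $(s\delta^l;\iota,\iota)$.
By Lemma \ref{spheres}, it is an isomorphism.
So the middle term is acyclic and bounded below, hence contractible.
For general $Z$, Lemma \ref{filtration} now exhibits $*\to Z\wedge_tD^q_j$ as a transfinite composite of trivial cofibrations.

Let $L_k$ be left adjoint to $X\mapsto X^{(k)}$.
By Theorem \ref{brown theorem}, the maps
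\[
L_k\bigl((\Lambda^n_j)_+\bigr)\to L_k(\Delta^n_+)\qquad(k\geq0,\ n\geq1,\ 0\leq j\leq n)
\]
are generating trivial cofibrations.
The cokernel of this map represents the $(n-k)$-cells $x$ with $d_ix=*$ for all $i\neq j$, so it is $D^{n-k}_j$.
Thus the pushout-product of a monomorphism with a generating trivial cofibration is a monomorphism with contractible cokernel, that is, a trivial cofibration.
The same then holds with any trivial cofibration in the second variable.
The case of the first variable follows by exchanging the two colors, which permutes $T$.
The required right adjoints exist by local presentability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shuffle theorem}]
After Propositions \ref{semigroupal} and \ref{quillen bifunctor}, we need only identify the derived functor of $\wedge_t$.
It is a functor of two variables on the $\infty$-category of spectra which preserves colimits in each variable.
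Colimit-preserving functors from spectra to a presentable stable $\infty$-category are classified by their value on the sphere \cite[1.4.4.6]{ha}.
Applying this in each variable, we see that the derived functor is determined by $S^0\wedge_tS^0$.
This is the sphere spectrum by Lemma \ref{spheres}, so the derived functor is the smash product.
\end{proof}

The associativity isomorphisms above belong to the whole of $\circledast$, and we make no such claim for a single summand.
We do not know whether some left Quillen bifunctor on $\Kan$ is associative up to coherent isomorphism and has derived functor exactly the smash product.
By Theorems \ref{no unit} and \ref{no enrichment}, it could have neither a unit nor a weak unit in the sense of \cite{ekmm}.

\end{document}
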